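# First-order deconfinement in the Polyakov loop matrix model at large but finite N

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the deconfinement transition in the nearest-neighbor SU(N) Polyakov loop model in $d\ge3$ space dimensions, without a mean-field approximation. At $N=\infty$ the transition sits at the Gross–Witten point, where the potential is flat. We prove that for every sufficiently large finite $N$ the transition is of first order and is driven by the determinant constraint of SU(N). The critical coupling lies below the Gross–Witten value by a relative amount asymptotic to $16e^{-2(G_d-1)}(\ln N)^{2/3}N^{-8/3}$, where $G_d$ is the lattice Green function at the origin. The Polyakov loop jumps from exactly zero to $\frac12-(\frac14+o(1))(\ln N/N)^{2/3}$. The jump survives the coupling to heavy quarks up to a field of order $N^{-1/3}(\ln N)^{4/3}$.

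**Contents**

1. Introduction
2. Polyakov Loop Model and Its Phase Structure
3. Group Integration near the Gross–Witten Point
4. Equation of State and Effective Potential
5. Phase Transition
6. Summary

## 1 Introduction

At leading order in the strong coupling expansion, hot gluonic matter is described by a spin model of Polyakov loops with nearest-neighbor coupling [1,2]. The review by Fukushima and Skokov [3] treats this model in two ways. The mean-field approximation gives a first-order transition for three colors. For infinitely many colors, the Gross–Witten–Wadia solution [4] turns the Haar measure into a potential equal to $|\ell|^2$ for $|\ell|<1/2$. At the transition the interaction cancels this term exactly, so the Polyakov loop jumps from $0$ to $1/2$ with no barrier between the phases. This "critical first-order" transition is degenerate. An arbitrarily small quartic term of one sign makes it continuous, and one of the other sign makes it an ordinary first-order transition.

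The $N=\infty$ solution goes back to Damgaard and Patkós [5]. Its flat potential was analyzed by Dumitru et al. [6], together with mean-field theory at finite $N$. A related one-matrix model was studied numerically at finite $N$ in Ref. [7]. Christensen [8] and Borisenko, Chelnokov and Voloshyn [9] extended the large-$N$ solution to finite density, and the latter also computed correlation functions. At zero density these solutions do not distinguish SU(N) from U(N), and any nonzero quark field makes the transition third order. They leave open what the lattice model does at finite $N$, since the term of order $N^2$ is flat and the transition is decided by subleading terms and fluctuations.

On the rigorous side, Borgs and Seiler [10] proved deconfinement at high temperature in lattice gauge theory, without determining the order of the transition. Biskup and Chayes [11] proved that a mean-field first-order transition survives if its barrier exceeds an explicit fluctuation error. For our model in three dimensions that error is of order one per site, whereas the barrier turns out to tend to zero like $(\ln N/N)^{2/3}$. Their criterion therefore does not apply. We know of no earlier proof of the order of the transition in this model in three dimensions, and no earlier derivation of the scaling laws below.

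Here we solve this problem for all sufficiently large $N$. The results are stated in Sec. 2. In Sec. 3 we analyze the one-site group integral. In Sec. 4 we derive the equation of state of the lattice model and an effective potential whose error is smaller than the barrier. The phase structure follows in Sec. 5.

## 2 Polyakov Loop Model and Its Phase Structure

We first define the model and state the results. We then collect the properties of its equilibrium states that we need.

### 2.1 Model and results

Fix $d\ge3$. Each site of an even periodic lattice carries a Haar-distributed matrix $L_x\in\mathrm{SU}(N)$. Put $z_x=\operatorname{tr}L_x$, and let $(Df)_x=\frac1{2d}\sum_{y\sim x}f_y$ be the average over neighbors. The partition function is

$$
Z=\int\mathcal DL\,\exp\Big[\beta\sum_x\bar z_x(Dz)_x+2h\sum_x\operatorname{Re}z_x\Big],\qquad \beta>0,\ h\ge0. \tag{1}
$$

In the notation of Ref. [3], $\beta=2dJ/N^2$. This coupling increases with temperature, and the Gross–Witten point is $\beta=1$. The field $h$ is the leading hopping term of heavy quarks.

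Let $p(\beta,h)$ be the infinite-volume limit of $\ln Z$ per site, a convex function. The Polyakov loop expectation value is the right derivative $\Phi=\frac1{2N}\partial_h^+p$. We write $G=(1-D)^{-1}$ for the Green function on $\mathbb Z^d$, and

$$
G_d=G(0,0),\qquad A=e^{-(G_d-1)},\qquad \alpha=\Big(\frac{\ln N}{N}\Big)^{1/3}.
$$

In three dimensions $G_3=1.516\ldots$ is Watson's integral, so $A^2\simeq0.356$.

**Theorem 1.** *For $N\ge N_0(d)$ there is a coupling $\beta_c$ such that $\Phi(\beta,0)=0$ for $\beta<\beta_c$ and $\Phi(\beta,0)>0$ for $\beta\ge\beta_c$. As $N\to\infty$,*

$$
1-\beta_c=\big(16A^2+o(1)\big)\frac{(\ln N)^{2/3}}{N^{8/3}},\qquad
\Phi(\beta_c,0)=\frac12-\Big(\frac14+o(1)\Big)\Big(\frac{\ln N}{N}\Big)^{2/3}. \tag{2}
$$

*The derivative $\partial_\beta p(\beta,0)$ jumps at $\beta_c$ by $N^2\Phi(\beta_c,0)^2+O(1)$.*

The second result involves a number $t_*=\frac N2[1-(\frac12+o(1))\alpha^2]$, defined in Sec. 3.2.

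**Theorem 2.** *Fix $\mu>0$ and set*

$$
1-\beta=2\mu A^2\alpha^4,\qquad h=(1-\beta)\Big(t_*+\frac{\zeta_0}{2\alpha}\Big).
$$

*If $\zeta_0$ converges as $N\to\infty$, then $2\alpha(N\Phi-t_*)$ stays bounded, and each of its limit points minimizes*

$$
\mathcal V(\zeta)=\frac\mu8(\zeta-\zeta_0)^2+(e^\zeta-1)^2. \tag{3}
$$

*If $\mu<1$ and $N$ is large, $\Phi(\beta,\cdot)$ has a discontinuity at a field $h=(\mu+o(1))A^2N^{-1/3}(\ln N)^{4/3}$. If $\mu>1$, the minimizer of (3) is a smooth function of $\zeta_0$.*

Throughout, $N$ is large and $c,C>0$ depend only on $d$, unless a subscript shows otherwise. We write $f\sim g$ for $f/g\to1$. We identify $\mathbb C$ with $\mathbb R^2$, so that $\eta\cdot z=\operatorname{Re}\bar\eta z$.

### 2.2 Equilibrium states and Gaussian domination

Let $h>0$ be a point where $p(\beta,\cdot)$ is differentiable. The volume average of $\operatorname{Re}z_x$ then converges in probability to $\frac12\partial_hp$.

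The volume average of $\operatorname{Im}z_x$ converges to zero. Indeed, Haar integrals of monomials in $z,\bar z$ count invariants and are non-negative. For a complex field coupled as $2h\cdot z_x$ this gives $Z(h)\le Z(|h|)$, and so $p(h+iy)\le p(h)+O(y^2)$.

We call a state *regular* if it is a weak limit of periodic measures at such a field, or a weak limit of such states as the field approaches some $h\ge0$ from one side. A regular state is translation invariant. Its mean $m=\langle z_0\rangle$ is real and equals a one-sided derivative $\frac12\partial_h^\pm p$. Given all other loops, $L_x$ has a law proportional to

$$
e^{2\eta_x\cdot z_x}\,dL_x,\qquad \eta_x=\beta(Dz)_x+h. \tag{4}
$$

We use the Gaussian domination bound of Fröhlich, Simon and Spencer [12], which holds for any compactly supported one-site measure. On an even torus it bounds the exponential moments of $z_x$ minus its volume average by those of the massless Gaussian field. Since the volume average converges to $m$, every regular state satisfies

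$$
\Big\langle \exp\Big[2\sum_xf_x\cdot(z_x-m)\Big]\Big\rangle\le\exp\Big[\beta^{-1}\sum_{x,y}G(x,y)\,f_x\cdot f_y\Big] \tag{5}
$$

for all finitely supported $f:\mathbb Z^d\to\mathbb R^2$.

Let $\varepsilon=\langle\bar z_0(Dz)_0\rangle$. Equation (5) and the convexity of $\ln Z$ give

$$
|\varepsilon-m^2|\le G_d/\beta,\qquad p(\beta',h')\ge p(\beta,h)+(\beta'-\beta)\varepsilon+2(h'-h)m. \tag{6}
$$

## 3 Group Integration near the Gross–Witten Point

By (4), the Haar measure enters through the function

$$
I(\eta)=\int_{\mathrm{SU}(N)}dL\,e^{2\eta\cdot\operatorname{tr}L}=e^{|\eta|^2}R(\eta),\qquad W=\ln R.
$$

If $\operatorname{tr}L$ were Gaussian, $W$ would vanish. We now determine the deviation.

### 3.1 Expansion in the determinant

For $t>0$ define

$$
Z_n^{(k)}(t)=\int_{\mathrm U(n)}dU\,(\det U)^k\,e^{t\operatorname{tr}(U+U^\dagger)}=\det\big[I_{k+i-j}(2t)\big]_{i,j=1}^n ,
$$

where $I_k$ is the modified Bessel function. These functions are even in $k$ and positive, and their Taylor coefficients are non-negative. With $R_k=e^{-t^2}Z_N^{(k)}$, Fourier expansion in the phase of $\eta$ gives the standard formula [2]

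$$
R(re^{i\theta})=\sum_{k\in\mathbb Z}R_k(r)\,e^{ikN\theta}. \tag{7}
$$

The term $k=0$ is the U(N) integral. The terms $k=\pm1$ contain one baryon vertex.

The Desnanot–Jacobi identity reads

$$
(Z_N^{(k)})^2-Z_N^{(k+1)}Z_N^{(k-1)}=Z_{N+1}^{(k)}Z_{N-1}^{(k)}>0.
$$

Thus $R_k$ is log-concave in $k$, and $a=R_1/R_0$ satisfies

$$
0<a<1,\qquad R_k\le a^{|k|}R_0. \tag{8}
$$

The function $a(t)$ obeys a known Painlevé equation [13,14]. We use the form proved by Tracy and Widom [13], whose $\Phi_N$ is our $v=1-a^2$:

$$
a''+\frac{a'}t+4av=\frac av\Big(\frac{N^2}{t^2}-a'^2\Big),\qquad a=\frac{t^N}{N!}\big(1+O(t^2)\big), \tag{9}
$$

$$
(\ln R_0)'=-2S,\qquad S(t)=\frac2t\int_0^tu\,a(u)^2\,du. \tag{10}
$$

### 3.2 Expectation value of the determinant

Put $\kappa=ta'/a$, and let a dot denote $t\,d/dt$.

**Lemma 1.** *The function $\kappa$ is decreasing, $0<\kappa<N$, and $\kappa^2+4t^2v^2>N^2$.*

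*Proof.* Let $E=N^2-\kappa^2-4t^2v^2$ and $g=2\kappa a^2/v$. Equation (9) becomes

$$
\dot\kappa=E/v,\qquad \dot E=-2\kappa E/v+8t^2v^2(g-1).
$$

Near zero, $\kappa=N-2t^2/(N+1)+\cdots$, so $E<0$ there.

Suppose $E$ has a first zero $t_0$. Then $\dot E(t_0)\ge0$, so $g\ge1$ and $\kappa>0$ at $t_0$. Since $\dot\kappa=0$ and $\dot a>0$ there, $g>1$ just after $t_0$. As long as $g>1$, the second equation keeps $E>0$, so $\kappa$, $a$ and $g$ increase. Hence $\kappa\ge\kappa(t_0)>0$ for all later $t$, which contradicts $a<1$. Therefore $E<0$ everywhere.

If $\kappa$ became negative, $a$ would tend to zero, and $\dot\kappa\le-\kappa^2$ would hold for large $t$. Then $\kappa$ would diverge at finite $t$, which is impossible because $a$ is smooth and positive. ∎

Lemma 1 shows that $a$ increases and that $\int_0^ta^2\,du/u\le a^2/2\kappa$. Together with (10), this gives

$$
0<S'\le2a^2,\qquad S\le ta^2/\kappa,\qquad 0\le-\ln R_0\le t^2a^2/\kappa^2. \tag{11}
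$$

We define $t_*$ and a scaling variable by

$$
a(t_*)=4A\alpha^2,\qquad \zeta(t)=2\alpha(t-t_*).
$$

**Lemma 2.** *The point $t_*$ exists and equals $\frac N2[1-(\frac12+o(1))\alpha^2]$. Moreover:*

*(i) Uniformly for bounded $\zeta$,*

$$
a\sim4A\alpha^2e^\zeta,\qquad a'\sim8A\alpha^3e^\zeta,\qquad S\sim8A^2\alpha^3e^{2\zeta}.
$$

*(ii) For $N/6\le t\le t_*$, $a\le4A\alpha^2e^{\zeta/2}$ and $a'+S\le C\alpha a+CN^{-9}$. For $t\le N/4$, $a\le e^{-cN}$.*

*(iii) For $t\ge t_*$, $a'\le3\alpha a$, $a^2\le C\alpha S$ and $v\ge N/3t$.*

*Proof.* We compare $a$ with the solution $j(t)=J_N(2t)$ of the linearized equation, as in Ref. [14]. On $(0,N/2]$ both $j$ and $\kappa_0=tj'/j$ are positive, and $\dot\kappa_0=N^2-4t^2-\kappa_0^2$. The difference $\delta=\kappa-\kappa_0$ vanishes at $t=0$ and obeys

$$
\dot\delta=-(\kappa+\kappa_0)\delta+\rho,\qquad \rho=a^2\big[(N^2-\kappa^2)/v+4t^2\big].
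$$

While $a^2\le\frac12$ we have $0\le\rho\le3N^2a^2$. Integrating twice with Lemma 1,

$$
0\le\kappa-\kappa_0\le\frac{3N^2a^2}{\kappa},\qquad 0\le\ln\frac aj\le\frac{3N^2a^2}{2\kappa^2}. \tag{12}
$$

Write $2t=N\operatorname{sech}\gamma$, so that $\kappa\ge N\tanh\gamma$ by Lemma 1. For $\alpha/2\le\gamma\le3\alpha$ we have $N\gamma^3\to\infty$, and the uniform Bessel asymptotics [15] give

$$
j\sim\frac{e^{-N(\gamma-\tanh\gamma)}}{\sqrt{2\pi N\gamma}}=N^{-[1+(\gamma/\alpha)^3]/3+o(1)},\qquad \kappa_0\sim N\gamma. \tag{13}
$$

In particular $j=o(\alpha)$ for all $\gamma\ge\alpha/2$. As long as $a\le\alpha$ in this range, (12) gives $a\le Cj=o(\alpha)$. By continuity $a=o(\alpha)$ in the whole range. Hence $a\sim j$ and $\kappa=\kappa_0+o(N\alpha)$ there.

Since $4A\alpha^2=N^{-2/3+o(1)}$, (13) places $t_*$ at $\gamma\sim\alpha$. A bounded change of $\zeta$ changes $\gamma$ by $O(\alpha/\ln N)$. Thus $a'/a=\kappa/t\sim2\alpha$ for bounded $\zeta$, which gives the first two formulas of (i). For $S$, the upper bound is (11). The lower bound follows by restricting (10) to an arbitrarily long bounded interval of $\zeta$.

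Because $\kappa/t$ decreases, $a'/a\ge\alpha$ for $t\le t_*$, and $a'/a\le3\alpha$ for $t\ge t_*-1/\alpha$. The first inequality gives the bound on $a$ in (ii), and $S\le a^2/\alpha\le C\alpha a$. If $\gamma\le3\alpha$, then $a'\le C\alpha a$ by (13). If $\gamma\ge3\alpha$, then $a'\le6a\le6N^{-9}$. For $t\le N/4$ we use $a\le2j\le2t^N/N!$.

The second inequality, inserted in (10) on $[t-1/\alpha,t]$, gives $S\ge ca^2/\alpha$. Finally $\kappa=o(N)$ for $t\ge t_*$, so Lemma 1 gives $v\ge N/3t$. ∎

### 3.3 Force from the Haar measure

Write $\eta=\eta_1+i\eta_2=re^{i\theta}$ and $F=\frac12\partial W/\partial\eta_1$. Since $|\operatorname{tr}L|\le N$, we always have $|F|\le N+r$ and $\|\nabla^2W\|\le CN^2$.

**Lemma 3.**

*(i) For $r\le N/5$, $|\nabla W|+\|\nabla^2W\|\le e^{-cN}$.*

*(ii) Fix $M$. If $r\ge N/6$, $S(r)\le M$ and $|\theta|\le C\alpha^3$, then*

$$
F=a'(r)\cos N\theta-(1+o(1))S(r)+O_M\big(a(r)^2+\alpha^3a(r)\big). \tag{14}
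$$

*(iii) If $\eta_1>0$ and $r\le3N$, then $F\le C+\eta_2^2-S(\eta_1)$.*

*Proof.* (i) By (7), (8), (11) and Lemma 2, $|R-1|\le e^{-cN}$ for $r\le N/4$. As a function of $(\eta_1,\eta_2)$, $I$ is entire, and its modulus at a complex point is at most its value at the real part. Cauchy's estimate therefore bounds the third derivatives of $R$ by a constant for $r\le N/4-2$. Interpolation between these two bounds gives the claim.

(ii) By Lemma 2, $a(r)=o(1)$. Write $R=R_0(1+2a\cos N\theta+Q)$, where $Q$ collects the terms with $|k|\ge2$. By (8), $Q$ and $r^{-1}\partial_\theta Q$ are $O(a^2)$.

Positivity of the Taylor coefficients gives $|R_k(\tau)|\le e^{2(\operatorname{Im}\tau)^2}R_k(|\tau|)$ for complex $\tau$. Cauchy's estimate, (8), (10) and $a'/a\le N/t$ then yield

$$
|R_k'(r)|\le e^2a(r+1)^{|k|}R_0(r-1)\le C_M\,(Ca(r))^{|k|}R_0(r).
$$

Hence $\partial_rQ=O_M(a^2)$. It follows that $\partial_rW=-2S+2a'\cos N\theta+O_M(a^2)$ and $r^{-1}\partial_\theta W=O(a)$, which proves (14).

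(iii) The function $\ln I$ is convex and even in $\eta_2$. Therefore

$$
\partial_{\eta_1}\ln I(\eta)\le\ln I(\eta+1)-\ln I(\eta_1).
$$

By (7), $R(\eta_1)\ge R_0(\eta_1)$. By (8) and Lemma 2(iii), and because $R_0$ decreases, $R(\eta+1)\le CR_0(\eta_1+1)$. Since $S$ increases, (10) now gives $2F\le C+\eta_2^2-2S(\eta_1)$. ∎

## 4 Equation of State and Effective Potential

We now return to the lattice. We first average the force over the fluctuations of the neighbors. We then show that a small Polyakov loop vanishes exactly, and finally we integrate the equation of state.

### 4.1 Equation of state

Consider a regular state with $\beta\le1$, and put $t=\langle\eta_0\rangle=\beta m+h$. By (4), the conditional mean of $z_0$ is $\eta_0+\frac12\nabla W(\eta_0)$. This gives the exact relation

$$
m-t=(1-\beta)m-h=\Delta,\qquad \Delta=\langle F(\eta_0)\rangle. \tag{15}
$$

**Proposition 4.** *Let $\zeta=\zeta(t)$ and $\omega=\Delta/(8A^2\alpha^3)$. There is a constant $K_0(d)$ such that, for each fixed $K$ and large $N$, the following hold uniformly over regular states with $\beta\le1$.*

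*(a) If $\zeta\le0$, then $|\omega|\le Ce^{\zeta/2}+N^{-6}$.*

*(b) If $|\zeta|\le K$, then $|\omega|\le C_K$. If also $\beta\ge1-\alpha^3$, then $\omega=e^\zeta-e^{2\zeta}+o(1)$.*

*(c) If $\zeta\ge K_0$, then $\omega\le-1$.*

*Proof.* If $t\ge2N$, then $\Delta=m-t\le-N$, so we may assume $t\le2N$. By (5), $\eta_0-t$ has Gaussian tails with constants depending only on $d$. The event $|\eta_0-t|>\ln N$ thus contributes less than any power of $1/N$, and we discard it. On its complement $\zeta(|\eta_0|)=\zeta+o(1)$, and $|\theta|\le C\alpha^3$ whenever $t\ge N/6$.

Part (a) now follows from Lemma 3(i),(ii) and Lemma 2(i),(ii).

For (c), Lemma 3(iii) and $S'\le2$ give $\Delta\le C-S(t)$. Choose $M$ so that this is at most $-1$ when $S(t)\ge M$. If $S(t)\le M$, then $a(t)^2\le C\alpha M$. Lemma 2(iii) and (11) give $S(r)\le M+1$ at $r=|\eta_0|$, so (14) applies. At this $r$, Lemma 2 gives

$$
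a'\le C\alpha^2S/a\le Ce^{-K_0}S,\qquad a^2+\alpha^3a=o(S).
$$

For $K_0$ large, $F\le-S(r)/2\le-3A^2\alpha^3e^{2K_0-2}$, which proves (c).

For (b), put $s_x=\operatorname{Im}z_x$. We have $N\theta=2\beta(Ds)_0+o(1)$. By (14) and Lemma 2(i),

$$
\omega=A^{-1}e^\zeta\big\langle\cos2\beta(Ds)_0\big\rangle-e^{2\zeta}+o(1).
$$

This is bounded. It remains to show that $\langle e^{2i(Ds)_0}\rangle\to A$ when $\beta\to1$. We use Stein's characterization of the Gaussian law.

Let $u_y=s_y-\beta(Ds)_y$. Given all loops other than $L_y$, its moment generating function at real $\lambda$ is

$$
e^{\lambda^2/4}\,R(\eta_y+i\lambda/2)/R(\eta_y).
$$

By (8), (11) and Lemma 2(i), this tends to $e^{\lambda^2/4}$ uniformly for $|\eta_y-t|\le\ln N$. The conditional law therefore converges, with all moments, to the centered Gaussian of variance $\frac12$. In particular, the conditional mean of $(u_y-i\lambda/2)e^{i\lambda u_y}$ tends to zero, uniformly for bounded $\lambda$.

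Take a fixed, finitely supported real function $f$. Set $g=(1-D)f$, $X=\sum_yg_ys_y$ and $\chi(\lambda)=\langle e^{i\lambda X}\rangle$. By (5), $X=\sum_yf_yu_y+o(1)$ in $L^2$. For each $y$, the difference $X-g_yu_y$ does not depend on $L_y$. Hence

$$
\chi'(\lambda)=-\frac\lambda2\sum_yf_yg_y\,\chi(\lambda)+o(1),\qquad\text{so}\qquad \chi(\lambda)\to e^{-\lambda^2(g,Gg)/4}.
$$

Choose $f=\sum_{k=1}^nD^k\delta_0$, so that $X=(Ds)_0-(D^{n+1}s)_0$. By (5), the variance of the last term is at most $C\sum_{k\ge2n+2}D^k(0,0)$. This tends to zero as $n\to\infty$, uniformly in $N$. Since $(D\delta_0,GD\delta_0)=G_d-1$, setting $\lambda=2$ gives the limit $A$. ∎

The constant $A$ is a Debye–Waller factor. The phase of the loop fluctuates only by $O(1/N)$, but the baryon vertex multiplies that phase by $N$.

### 4.2 Exact center symmetry

Proposition 4 can show that $m$ is very small, but confinement requires it to vanish. The difficulty comes from rare regions of large field, and we control them with a multiscale lemma. Its hierarchy of isolated clusters follows an idea of Gács, in the form of Ref. [16]. Counting trees against a Gaussian bound is familiar from level-set percolation [17].

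Distances are measured in the maximum norm. Let $b=2(d+1)$. Call a finite set $T\subset\mathbb Z^d$ *thin* if its points are at mutual distance at least $10$ and

$$
\sum_{y\in T}(1+|x-y|)^{2-d}\le b+2\qquad\text{for all }x\in T.
$$

**Lemma 5.** *Let $(B,\mathcal C)$ be a translation-invariant pair of random subsets of $\mathbb Z^d$, such that every connected component of $\mathcal C$ is infinite. If $P(T\subset B)\le\rho^{|T|}$ for all thin $T$, then*

$$
P(0\in B\cap\mathcal C)\le C\rho^{1/(4d)}P(0\in\mathcal C).
$$

*Proof.* We may assume that $\rho$ is small. Set $l_0=10$, $l_1=(2\rho)^{-1/(4d)}$, and $l_{k+1}=l_k^{d+1}$ for $k\ge1$. Let $B_0=B$. Let $B_{k+1}$ consist of those $x\in B_k$ for which the cube of radius $l_{k+1}$ about $x$ contains $b$ points of $B_k$ at mutual distance at least $10l_k$.

If $0\in B_k$, the definition produces a $b$-ary tree of depth $k$ whose $b^k$ leaves lie in $B$. Two leaves whose nearest common ancestor has level $j+1$ are at distance at least $6l_j$. The leaves thus form a thin set. The number of possible trees is at most

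$$
\prod_{j=1}^k(3l_j)^{d\,b^{k-j+1}}\le l_1^{4d\,b^k}.
$$

Hence $P(0\in B_k)\le2^{-b^k}$. Almost surely, each point of $B$ therefore belongs to $B_k\setminus B_{k+1}$ for some $k$.

Fix $k$. Let each $x\in\mathcal C\cap(B_k\setminus B_{k+1})$ send unit mass to every point of $\mathcal C$ within distance $l_{k+1}/2$. It sends at least $l_{k+1}/2$, because its component is infinite. All senders to a given point lie within $l_{k+1}$ of any one of them. By the definition of $B_{k+1}$ there are at most $b(21l_k)^d$ such senders. Translation invariance equates the mean masses sent and received, so

$$
P\big(0\in\mathcal C\cap(B_k\setminus B_{k+1})\big)\le\frac{2b(21l_k)^d}{l_{k+1}}P(0\in\mathcal C).
$$

The sum of these coefficients over $k$ is at most $C/l_1$. ∎

**Proposition 6.** *Let $\beta\le1-N^{-3}$ and $m=N\Phi(\beta,0)$. Then either $m=0$ or $m>N/3$.*

*Proof.* Suppose $m\le N/3$. Equation (15) and Proposition 4(a) give $(1-\beta)m\le N^{-6}$, so $m\le1$.

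The involution $\sigma:L\mapsto e^{2\pi i/N}\bar L$ preserves the Haar measure and acts on $z$ as a reflection. Let $n$ be the unit normal to its axis with $n\cdot1=\sin(\pi/N)$, and put $q_x=n\cdot z_x$.

We use Wolff's cluster representation [18] on the torus, with $0<h\le1$. Given the loops, open each edge $xy$ independently with probability $1-\exp[-\frac{2\beta}d(q_xq_y)_+]$. Join each site $x$ to a ghost vertex with probability $1-\exp[-4h\sin(\pi/N)(q_x)_+]$. Let $\mathcal C$ be the set of sites connected to the ghost. Then $q_x>0$ on $\mathcal C$, and the joint law is invariant when $\sigma$ is applied to all loops outside $\mathcal C$. In particular $\langle q_0\rangle=\langle q_01_{0\in\mathcal C}\rangle$.

The function $\psi=\frac12n\cdot\nabla W$ is odd under $\sigma$. Let $\eta_0'$ be the local field after the loops outside $\mathcal C$ have been reflected. By (4),

$$
(1-\beta)\langle q_0\rangle-h\sin\frac\pi N=\langle\psi(\eta_0)\rangle=\tfrac12\big\langle\psi(\eta_0)-\psi(\sigma\eta_0')\big\rangle,
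$$

$$
\eta_0-\sigma\eta_0'=2n\Big[\beta\,D(q1_{\mathcal C})_0+h\sin\frac\pi N\Big].
$$

If $\beta|z_y|<N/6$ at all neighbors of the origin, Lemma 3(i) bounds the relevant Lipschitz constant of $\psi$ by $e^{-cN}$. Otherwise we use the bound $CN^2$. Let $B$ be the set of sites within distance $2$ of a site with $\beta|z_y|\ge N/6$.

Now take the infinite-volume limit and then $h\downarrow0$ through points of differentiability, along subsequences on which the joint law of the loops, the edges and $1_{\mathcal C}$ converges. We obtain

$$
(1-\beta-e^{-cN})\langle q_0\rangle\le CN^3P(0\in B\cap\mathcal C). \tag{16}
$$

The limit has no ghost edges. Every site of $\mathcal C$ therefore lies in an infinite open cluster contained in $\mathcal C$, and Lemma 5 applies. We use it twice.

First, let $T\subset B$ be thin. Near each point of $T$ there is a site $y$ where some component of $\pm\beta(z_y-m)$ exceeds $N/10$. There are at most $C^{|T|}$ choices of sites, components and signs. Recall that $G(x,y)\le C(1+|x-y|)^{2-d}$. Thinness, (5) and the exponential Chebyshev inequality give $P(T\subset B)\le e^{-cN^2|T|}$. Hence

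$$
P(0\in B\cap\mathcal C)\le e^{-cN^2}P(0\in\mathcal C).
$$

Second, let $B'$ be the set of sites that have $|q_x|\le N^{-2}$ and at least one open edge. Conditioning on the loops gives $P(T\subset B')\le(4/N)^{|T|}$. Thus $P(0\in B'\cap\mathcal C)\le\frac12P(0\in\mathcal C)$, and so $\langle q_0\rangle\ge\frac12N^{-2}P(0\in\mathcal C)$.

Inserting both bounds in (16), we find

$$
(N^{-3}-e^{-cN})\langle q_0\rangle\le CN^5e^{-cN^2}\langle q_0\rangle.
$$

Therefore $\langle q_0\rangle=m\sin(\pi/N)=0$. ∎

### 4.3 Effective potential

We adapt the comparison argument of Biskup and Chayes [11]. Their reference system has independent spins. Ours is the interacting model at $\beta_1=1-\alpha^3$, which reduces the error from $O(1)$ to $O(\alpha^3)$.

Proposition 4 shows that $\Delta\le C\alpha^3$ in every regular state with $\beta\le1$. For $\beta\le\beta_1$ and $h=0$, (15) then gives $m\le C$, and Proposition 6 gives

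$$
\Phi(\beta,0)=0\qquad(\beta\le\beta_1). \tag{17}
$$

For $0\le m<N$ define

$$
\Gamma(m)=\sup_{h\ge0}\,[2hm-p(\beta_1,h)],\qquad w(m)=\alpha^3m^2-\Gamma(m)+\Gamma(0).
$$

**Proposition 7.**

*(i) With $\zeta=\zeta(m)$, uniformly for $\zeta\le K$,*

$$
w(m)=4A^2\alpha^2\big[1-(e^\zeta-1)^2+o(1)\big]. \tag{18}
$$

*For $\zeta\ge K_0+1$, $w$ is decreasing.*

*(ii) Let $\beta_1\le\beta\le1$ and $V(m)=(1-\beta)m^2-2hm-w(m)$. In every regular state at $(\beta,h)$, the mean $m$ satisfies $V(m)\le\inf V+C\alpha^3$.*

*Proof.* (i) Consider the graph of $m$ against $h$ at $\beta_1$, with its jumps filled in by segments. By (17) it starts at the origin, and it covers $0\le m<N$. Along it, $m$ and $t=\beta_1m+h$ are non-decreasing and vary continuously. We define $\Delta=m-t=\alpha^3m-h$ on the whole graph. Then $w'=2\Delta$ almost everywhere.

The endpoints $m_\pm$ of a segment come from regular states. On the segment,

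$$
\Delta_-\le\Delta\le\Delta_+\le C\alpha^3,\qquad \alpha^3(m_+-m_-)=\Delta_+-\Delta_-.
$$

If $\zeta(t_-)\le K$, then $\Delta_-\ge-C_K\alpha^3$. The segment then has length $O_K(1)$, and $\zeta$ changes by $o(1)$ across it. Hence Proposition 4(a),(b) extend to the whole graph. Part (c) extends too, because $\Delta\le\Delta_+$.

Where $\zeta(t)\le K$ we have $|m-t|\le C_K\alpha^3$, so we may replace $t$ by $m$ in these estimates. Later points of the graph have values of $m$ at least as large. Since $w=8A^2\alpha^2\int\omega\,d\zeta$, integrating (a) and (b) gives (18), and (c) gives the monotonicity.

(ii) Apply (6) from $(\beta,h)$ to $(\beta_1,h')$ and optimize over $h'$. This gives

$$
p(\beta,h)\le-\Gamma(m)+(\beta-\beta_1)\varepsilon+2hm\le-\Gamma(0)-V(m)+C\alpha^3.
$$

Conversely, any $m'\in[0,N)$ is the mean of a mixture of at most two regular states at some $(\beta_1,h')$. There $\Gamma(m')=2h'm'-p(\beta_1,h')$. By (6) and Jensen's inequality, the mixture has $\varepsilon'\ge m'^2-C$. Applying (6) in the opposite direction gives

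$$
p(\beta,h)\ge-\Gamma(0)-V(m')-C\alpha^3.
$$

Comparing the two bounds proves the claim. ∎

The potential $-w$ is a Morse well of depth $4A^2\alpha^2$, located just inside the edge of the flat region. Its attractive part comes from the terms $k=\pm1$ in (7), and its repulsive part from the U(N) term. For U(N) the attractive part is absent.

## 5 Phase Transition

Both theorems now follow by minimizing $V$.

### 5.1 Pure gluonic theory

*Proof of Theorem 1.* Set $h=0$, $m=N\Phi$ and $1-\beta=16\lambda A^2\alpha^2/N^2$. By (18), for $\zeta\le K$,

$$
\frac{V(m)}{4A^2\alpha^2}=\lambda\Big(\frac{2m}N\Big)^2-1+(e^\zeta-1)^2+o(1). \tag{19}
$$

For $\zeta\ge K_0+1$, $V$ is increasing. Also $V(0)=0$.

Fix $\lambda_0>1$. For $\lambda\ge\lambda_0$ and $\beta\ge\beta_1$, the left side of (19) is bounded below by a positive constant on $m\ge N/3$. Indeed, for large $K$ it is at least $\frac49-2e^{-K}-o(1)$ where $\zeta\le-K$, and at least $\lambda_0-1-o(1)$ elsewhere. Proposition 7(ii) excludes these values of $m$, so Proposition 6 gives $m=0$. Smaller $\beta$ is covered by (17).

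For fixed $0<\lambda<1$, (19) equals $\lambda-1+o(1)$ at $m=t_*$. Proposition 7(ii) then excludes $m=0$.

Thus $\beta_c=\inf\{\beta:\Phi(\beta,0)>0\}$ corresponds to $\lambda=1+o(1)$, which is the first formula of (2).

The function $\Phi(\beta,0)$ is upper semicontinuous, being an infimum of difference quotients of $p$. Proposition 6 therefore gives $m_c=N\Phi(\beta_c,0)\ge N/3$. By (6), $\varepsilon$ is non-decreasing in $\beta$. For every $\beta>\beta_c$ it follows that $m^2\ge m_c^2-C>0$.

At $\beta_c$ we have $V(m_c)\le C\alpha^3$ and $m_c\ge N/3$. With $\lambda\to1$, (19) forces $\zeta(m_c)\to0$. Hence $m_c=t_*+o(1/\alpha)$. Since $1/(N\alpha)=\alpha^2/\ln N$, Lemma 2 gives the second formula of (2).

Finally, the one-sided derivatives of $p$ at $\beta_c$ are the one-sided limits of $\varepsilon$. By (6) the left limit is $O(1)$. By (6), monotonicity and upper semicontinuity, the right limit is $m_c^2+O(1)$. ∎

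The mean-field approximation evaluates the force at $\theta=0$, which amounts to setting $A=1$. It therefore overestimates $1-\beta_c$ by the factor $A^{-2}\simeq2.81$ in three dimensions. This discrepancy persists as $N\to\infty$, although the approximation is exact for the free energy at order $N^2$.

### 5.2 Critical point with heavy quarks

*Proof of Theorem 2.* With the stated parameters, completing the square in $V$ and using (18) gives

$$
V(m)=\text{const}+4A^2\alpha^2\,[\mathcal V(\zeta)+o(1)],
$$

uniformly for $\zeta\le K$ and bounded $\zeta_0$. For $K$ large, $V$ increases beyond $\zeta=K$. Since $\mathcal V\to\infty$ in both directions, Proposition 7(ii) gives the first assertion.

Next,

$$
\mathcal V''=\frac{\mu-1}4+\Big(2e^\zeta-\frac12\Big)^2 .
$$

For $\mu>1$ this is positive, so the minimizer is unique and smooth in $\zeta_0$.

For $\mu<1$ there is a closed interval around $\zeta=-\ln4$ on which $\mathcal V''<0$. It contains no minimizer for any $\zeta_0$. Choose $Y$ so large that the minimizers lie to its left at $\zeta_0=-Y$ and to its right at $\zeta_0=Y$. By the first assertion and compactness, for large $N$ the quantity $2\alpha(N\Phi-t_*)$ avoids the interval for all $|\zeta_0|\le Y$, yet it passes from one side to the other. It is therefore discontinuous. In this range $h\sim(1-\beta)N/2=\mu A^2N\alpha^4$. ∎

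In the scaling limit the discontinuity thus disappears at

$$
1-\beta_e\sim2A^2\Big(\frac{\ln N}N\Big)^{4/3},\qquad h_e\sim A^2\,\frac{(\ln N)^{4/3}}{N^{1/3}}.
$$

The $N=\infty$ solutions [5,8,9] resolve only fields of order $N$, which is why they find no first-order line at nonzero field.

## 6 Summary

We have determined how the flat Gross–Witten point of the Polyakov loop matrix model is resolved at finite $N$ in three or more space dimensions. The determinant constraint of SU(N) creates a shallow well just below $|\ell|=1/2$. The resulting transition is of first order for all sufficiently large $N$. The Polyakov loop vanishes at every coupling below it and is nonzero at every coupling above it. The shift of the critical coupling, the size of the jump and the heavy-quark scaling function were obtained with their leading constants, including a fluctuation factor that mean-field theory misses.

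The results concern the model (1), and terms of higher order in the strong coupling or hopping expansions can change the scaling laws. We have not estimated $N_0(d)$, so the physical case $N=3$ is not covered. For $\mu>1$ we have shown that the scaling limit is smooth, but not that the finite-$N$ free energy is analytic.

## References

[1] J. Polonyi and K. Szlachányi, Phys. Lett. B 110 (1982) 395; F. Green and F. Karsch, Nucl. Phys. B 238 (1984) 297.

[2] J. B. Kogut, M. Snow and M. Stone, Nucl. Phys. B 200 (1982) 211.

[3] K. Fukushima and V. Skokov, *Polyakov loop modeling for hot QCD*, arXiv:1705.00718.

[4] D. J. Gross and E. Witten, Phys. Rev. D 21 (1980) 446; S. R. Wadia, Phys. Lett. B 93 (1980) 403.

[5] P. H. Damgaard and A. Patkós, Phys. Lett. B 172 (1986) 369.

[6] A. Dumitru, Y. Hatta, J. Lenaghan, K. Orginos and R. D. Pisarski, arXiv:hep-th/0311223; A. Dumitru, J. Lenaghan and R. D. Pisarski, arXiv:hep-ph/0410294.

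[7] R. D. Pisarski and V. V. Skokov, Phys. Rev. D 86 (2012) 081701, arXiv:1206.1329.

[8] C. H. Christensen, Phys. Lett. B 714 (2012) 306, arXiv:1204.2466.

[9] O. Borisenko, V. Chelnokov and S. Voloshyn, arXiv:2008.00773, arXiv:2111.00474 and arXiv:2311.03907.

[10] C. Borgs and E. Seiler, Commun. Math. Phys. 91 (1983) 329.

[11] M. Biskup and L. Chayes, Commun. Math. Phys. 238 (2003) 53, arXiv:math/0207242.

[12] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. 50 (1976) 79.

[13] C. A. Tracy and H. Widom, *Random unitary matrices, permutations and Painlevé*, arXiv:math/9811154, Eqs. (1.3), (1.4) and Sec. V; M. Hisakado, arXiv:hep-th/9609214.

[14] A. Ahmed and G. V. Dunne, arXiv:1710.01812, and the work of P. Rossi cited there.

[15] NIST Digital Library of Mathematical Functions, §§10.14 and 10.19–10.21.

[16] B. Durand, A. Romashchenko and A. Shen, J. Comput. Syst. Sci. 78 (2012) 731.

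[17] P.-F. Rodriguez and A.-S. Sznitman, Commun. Math. Phys. 320 (2013) 571.

[18] U. Wolff, Phys. Rev. Lett. 62 (1989) 361.
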